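\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,booktabs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\title[Normal canonical coverings of Enriques surfaces]
{Normal canonical coverings of Enriques surfaces in characteristic $2$: a short proof of Matsumoto's theorem}
\author{Claude}
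\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matsumoto described the singularities, the global derivations, and the Enriques quotients of a normal canonical covering of a classical or supersingular Enriques surface in characteristic $2$.
We give a short proof of his theorem which uses neither genus one fibrations nor earlier results on these singularities.
We also realize all nine configurations of singularities by intersections of three quadrics given by one formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $2$, and let $X$ be a classical or supersingular Enriques surface over $k$ (the terminology is recalled in Section~\ref{sec:prelim}).
The role of the K3 double covering of $X$ is played by the \emph{canonical covering} $\pi\colon Y\to X$, a torsor under $\mu_2$ if $X$ is classical and under $\alpha_2$ if $X$ is supersingular.
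We assume that $Y$ is normal.

The surface $X$ is the quotient of $Y$ by a global derivation, and other derivations may give other Enriques surfaces.
By an \emph{Enriques quotient} of $Y$ we mean a smooth Enriques surface of the form $Y^\xi$, where $\xi$ is a nonzero $2$-closed element of the restricted Lie algebra $\fg:=H^0(Y,T_Y)$.
It depends only on the line $k\xi$.
This paper is about the relation between the singularities of $Y$, the structure of $\fg$, and these quotients.

\subsection{Previous research}

Cossec--Dolgachev \cite[Section 1.3]{CD89} (see \cite{CDL25} for a corrected argument) showed that the singularities of $Y$ are rational double points (RDPs), apart from at most one elliptic double point (EDP).
Ekedahl--Hyland--Shepherd-Barron \cite[Corollaries 3.7 and 6.16]{EHS12} proved that $T_Y$ is free, and narrowed the RDP case down to eight configurations.
Schr\"oer \cite{Sch21} showed that an EDP can occur and is then the only singular point.
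He also proved, under an additional hypothesis, that all elements of $\fg$ are $2$-closed.

Matsumoto \cite[Theorems 1.4 and 1.5]{Mat22} completed the picture by proving the two theorems stated below.
His proof, the only one known to us, starts from the results just quoted and treats several groups of configurations separately.
Its hardest step is to show that $Y$ has no EDP when $X$ is classical.
That step uses Schr\"oer's analysis of Frobenius base changes of Jacobian fibrations, and Lang's classification of rational elliptic surfaces in characteristic $2$.
The other cases use the coverings of singular K3 surfaces constructed in \cite{Mat23}, and the Rudakov--Shafarevich theorem that K3 surfaces have no vector fields.

\subsection{Our results}

We give new proofs of both theorems.
Equations for the singularities appear in Table~\ref{table}; all of them are RDPs except $E_{12}$, which is the EDP $z^2+x^3+y^7=0$.

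\begin{thm}[Matsumoto]\label{thm:main}
Let $Y$ be the canonical covering of a classical or supersingular Enriques surface, and assume that $Y$ is normal.
Then $\fg$ has dimension $2$, each of its elements is $2$-closed, and those outside a finite union of lines are fixed-point-free.
The fixed-point-free lines form a nonempty open subset of $\bP(\fg)\cong\bP^1$, which parametrizes the Enriques quotients of $Y$.

Put $\fl:=\{\xi\in\fg\mid \xi^2=0\}$. Exactly one of the following holds.
\begin{enumerate}
\item\label{main:A} $\Sing(Y)$ is $12A_1$.
The set $\fl$ is a fixed-point-free line.
One Enriques quotient is supersingular and the others are classical.
\item\label{main:AD} $\Sing(Y)$ is $8A_1+D_4^0$, $6A_1+D_6^0$, or $5A_1+E_7^0$.
The set $\fl$ is a line whose elements have a fixed point.
Every Enriques quotient is classical.
\item\label{main:DE} $\Sing(Y)$ is $3D_4^0$, $D_4^0+D_8^0$, $D_4^0+E_8^0$, or $D_{12}^0$.
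We have $\fl=\fg$, and every Enriques quotient is supersingular.
\item\label{main:EDP} $\Sing(Y)$ is one point, of type $E_{12}$.
We have $\fl=\fg$, and every Enriques quotient is supersingular.
\end{enumerate}
The algebra $\fg$ is abelian in the last two cases.
In the first two it is not, and $\fl$ is the image of its bracket.
\end{thm}

In particular, (\ref{main:EDP}) holds whenever $Y$ has an EDP.

\begin{thm}[Matsumoto]\label{thm:exist}
Each of these nine configurations occurs.
\end{thm}

Locally $Y$ is given by $z^2=f$.
In coordinates $x,y$ on $X$ we expand
\[ f=a^2+b^2x+c^2y+h^2xy, \]
and we attach two numbers to each singular point: the colength $\mu$ of $(f_x,f_y)$ and the colength $\nu$ of $(b,c,h)$.
It is classical that $\sum\mu=12$.
Our main observation (Proposition~\ref{prop:classical}) is that
\[ \textstyle\sum\nu\le h^2(Y,\cO_Y)=1\qquad\text{if $X$ is classical.} \]
This follows from one exact sequence, and it excludes EDPs and yields the list of RDP configurations at the same time.
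The second observation (Proposition~\ref{prop:abelian}) is that if $\fg$ is abelian, then $X$ is supersingular and $Y$ has no $A_1$.
It takes the place of the auxiliary coverings and of the Rudakov--Shafarevich theorem.
The only facts on Enriques surfaces that we assume are the basic ones of Bombieri--Mumford, stated in Section~\ref{subsec:enriques}.
So the lists of \cite{CD89} and \cite{EHS12} are consequences of the proof, not inputs to it.

Section~\ref{sec:prelim} fixes the notation.
Section~\ref{sec:local} treats normal forms, derivations on $Y$, and quotients.
Its contents are essentially known, and we include proofs so that nothing is borrowed from the papers above.
The new argument is in Section~\ref{sec:proof}.
Theorem~\ref{thm:exist} is proved in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Derivations}\label{subsec:derivations}

Let $\xi$ be a derivation on a variety $V$.
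A closed point $w$ lies in the \emph{fixed locus} $\Fix(\xi)$ if $\xi(\cO_{V,w})\subset\fm_w$.
We call $\xi$ \emph{$2$-closed} if $\xi^2$ is a multiple of $\xi$; for elements of $\fg$ we mean a scalar multiple.
A derivation with $\xi^2=\xi$ (resp.\ $\xi^2=0$) is the same as an action of $\mu_2$ (resp.\ $\alpha_2$), and the quotient $V^\xi$ has structure sheaf $\Ker\xi$.
If moreover $\Fix(\xi)=\emptyset$, then $V\to V^\xi$ is a torsor, and locally
\begin{equation}\label{eq:torsor}
\cO_V=\cO_{V^\xi}[z]/(z^2+f),
\end{equation}
where $z$ is a unit with $\xi(z)=z$ (resp.\ where $\xi(z)=1$).
Hence $\cO_V/\cO_{V^\xi}$ is an invertible sheaf on $V^\xi$ with trivial square.
By flatness, $V^\xi$ is smooth below the smooth points of $V$.

\subsection{Enriques surfaces and their canonical coverings}\label{subsec:enriques}

The following facts are from \cite{BM77} and \cite[Section 3]{BM76}.
A smooth projective surface $X$ is an \emph{Enriques surface} if and only if $K_X$ is numerically trivial and $\chi(\cO_X)=1$.
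Then $c_2(X)=12$, and the group scheme $\Pic^\tau_X$ has order $2$.
If $\Pic^\tau_X\cong\mathbb{Z}/2\mathbb{Z}$, then $X$ is called \emph{classical}, and
\[ H^0(X,\omega_X^{\pm1})=0,\qquad H^1(X,\cO_X)=0. \]
If $\Pic^\tau_X\cong\alpha_2$, then $X$ is called \emph{supersingular}, and $\omega_X\cong\cO_X$.
An Enriques surface has a nontrivial $\mu_2$-torsor (resp.\ $\alpha_2$-torsor) if and only if it is classical (resp.\ supersingular).
Such a torsor is unique up to automorphisms of the group, and is the canonical covering $\pi\colon Y\to X$.
The surface $Y$ is integral and Gorenstein, with
\[ \omega_Y\cong\pi^*\omega_X\cong\cO_Y,\qquad h^i(Y,\cO_Y)=1,0,1\quad(i=0,1,2). \]

\begin{lem}[cf.\ {\cite[Proposition 5.1]{Sch21}}]\label{lem:recognize}
Let $V$ be an integral projective Gorenstein surface with $\omega_V\cong\cO_V$ and $\chi(\cO_V)=2$.
Let $\xi$ be a fixed-point-free derivation with $\xi^2=\xi$ (resp.\ $\xi^2=0$).
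If $V^\xi$ is smooth, then it is a classical (resp.\ supersingular) Enriques surface with canonical covering $V$.
\end{lem}
\begin{proof}
The sheaf $L=\cO_V/\cO_{V^\xi}$ is numerically trivial, and $\omega_V$ is the pullback of $\omega_{V^\xi}\otimes L^{-1}$.
So $K_{V^\xi}$ is numerically trivial, and $2=\chi(\cO_{V^\xi})+\chi(L)=2\chi(\cO_{V^\xi})$.
The torsor $V\to V^\xi$ is nontrivial because $V$ is reduced.
\end{proof}

\subsection{Restricted Lie algebras of dimension $2$}

\begin{lem}\label{lem:Lie}
Let $\fg$ be a $2$-dimensional restricted Lie algebra over $k$.
\begin{enumerate}
\item If $\fg$ is not abelian, then $\xi^2=\tau(\xi)\xi$ for all $\xi\in\fg$, where $\tau$ is a linear form whose kernel is the line $[\fg,\fg]$.
\item If $\fg$ has a basis of elements of square zero, then $\fg$ is abelian and all its elements have square zero.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\tau(\xi)$ be the scalar by which $\ad\xi$ acts on the line $[\fg,\fg]$.
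It vanishes exactly when $\xi$ lies on this line.
As the image of $\ad\xi$ is contained in $[\fg,\fg]$, we have $\ad(\xi^2)=(\ad\xi)^2=\tau(\xi)\ad\xi$, and $\ad$ is injective.

(2) By (1), $\fg$ is abelian, so squaring is additive.
\end{proof}

\section{Singularities, derivations, and quotients}\label{sec:local}

\subsection{The singularities $z^2=f(x,y)$}

Let $R=k[[x,y]]$, with maximal ideal $\fm$.
Each $f\in R$ has a unique expression
\begin{equation}\label{eq:expand}
f=a^2+b^2x+c^2y+h^2xy\qquad(a,b,c,h\in R),
\end{equation}
and then $f_x=b^2+h^2y$, $f_y=c^2+h^2x$, $f_{xy}=h^2$, and $f_{xx}=f_{yy}=0$. Put
\[ J=(f_x,f_y),\qquad \mu=\dim_kR/J,\qquad \nu=\dim_kR/(b,c,h). \]
We assume $0<\mu<\infty$, which means that $z^2=f$ has an isolated singular point.
The ideal $J+(f_{xy})=(b^2,c^2,h^2)$ has colength $4\nu$, since the Frobenius of $R$ is flat of degree $4$.
Therefore
\begin{equation}\label{eq:4nu}
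\mu=4\nu\iff f_{xy}\in J.
\end{equation}

Call two series \emph{equivalent} if they differ by a change of coordinates and the addition of a square.
Equivalent series define isomorphic singularities.
They also have the same $\mu$ and $\nu$: the ideal $J$ is generated by the elements $\theta(f)$, and $J+(f_{xy})$ by these and the $\theta\theta'(f)$, where $\theta,\theta'$ run over all derivations of $R$.
Table~\ref{table} lists the singularities that we need, with Artin's names \cite{Art77} for the RDPs.

\begin{table}[ht]
\caption{Singularities $z^2=f_0$.}\label{table}
\begin{tabular}{llcccc}
\toprule
type & $f_0$ & $\mu$ & $\nu$ & weights of $x,y$ & $N$\\
\midrule
$A_1$ & $xy$ & $1$ & $0$ & $1,1$ & $2$\\
$D_{2n}^0$ ($n\ge2$) & $x^2y+xy^n$ & $2n$ & $\lfloor n/2\rfloor$ & $n-1,1$ & $2n-1$\\
$E_7^0$ & $x^3+xy^3$ & $7$ & $1$ & $3,2$ & $9$\\
$E_8^0$ & $x^3+y^5$ & $8$ & $2$ & $5,3$ & $15$\\
$E_{12}$ & $x^3+y^7$ & $12$ & $3$ & $7,3$ & $22$\\
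\bottomrule
\end{tabular}
\end{table}

The next lemma is a variant of \cite[Lemma 3.6 and Corollary 3.9]{Mat23}.
We prove it by Arnold's method of weights \cite{Arn74}.

\begin{lem}\label{lem:normal}
The singularity $z^2=f$ is of type $A_1$ if and only if $f_{xy}$ is a unit, that is, $\nu=0$. Moreover:
\begin{itemize}
\item[(a)] If $\nu=1$, then it is of type $D_4^0$, $D_6^0$, or $E_7^0$.
\item[(b)] If $\mu=4\nu\le12$, then it is of type $D_4^0$, $D_8^0$, $E_8^0$, $D_{12}^0$, or $E_{12}$.
\end{itemize}
\end{lem}
\begin{proof}
We first show, for each row of the table:
\begin{itemize}
\item[$(*)$] if all terms of $f-f_0$ have weight $>N$, then $f$ is equivalent to $f_0$.
\end{itemize}
Let $p,q,d$ be the weights of $x,y,f_0$.
The graded ring $k[x,y]/(f_{0,x},f_{0,y})$ has Hilbert series $(1-t^{d-p})(1-t^{d-q})/((1-t^p)(1-t^q))$, a polynomial of degree $2(d-p-q)$, and $N$ is the larger of this degree and $d$.
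So the lowest part of $f-f_0$, of weight $e>N$, equals $Af_{0,x}+Bf_{0,y}$ with $A,B$ of weights $p+e-d$ and $q+e-d$.
After the substitution $(x,y)\mapsto(x+A,y+B)$, all terms of $f-f_0$ have weight $>e$.
The successive substitutions converge, which proves $(*)$.

From now on we delete square monomials from $f$ whenever they appear.
Since $\mu>0$, there is no linear term.
If $xy$ occurs in $f$, then rescaling and $(*)$ give $A_1$.
Otherwise $f\in\fm^3$, and the type is not $A_1$ since the tangent cone is a double plane.

Now assume the hypothesis of (a) or (b), so that $f\in\fm^3$.
In view of the columns $\mu$ and $\nu$, it suffices to show that $f$ is equivalent to some $f_0$ in the table.
If $f\in\fm^4$, then $b,c\in\fm^2$, so $\nu\ge2$ and we are in case (b).
Then $h^2\in J\subset\fm^3$ by \eqref{eq:4nu}, whence $h\in\fm^2$, $J\subset\fm^4$, and $\mu\ge16$, a contradiction.
So the cubic part of $f$ is nonzero.

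\emph{Suppose that the cubic part is not a cube.}
It has a simple linear factor, which we take to be $y$.
After rescaling, the following holds for $n=2$, with respect to the weights $n-1,1$:
\begin{equation}\label{eq:Dn}
f=y(x^2+\alpha xy^{n-1}+\beta y^{2n-2})+(\text{weight}>2n-1),\qquad\alpha,\beta\in k.
\end{equation}
Given \eqref{eq:Dn}, a substitution $x\mapsto x+\gamma y^{n-1}$ makes $\beta=0$.
If $\alpha\ne0$, then rescaling and $(*)$ give $D_{2n}^0$.
If $\alpha=0$, then \eqref{eq:Dn} holds for $n+1$, because the square $y^{2n}$ has been deleted.
The process stops, since \eqref{eq:Dn} implies $J\subset(x,y^n)$ and hence $n\le\mu$.

\emph{Suppose that the cubic part is a cube}, say $x^3$.
If $xy^3$ occurs in $f$, then rescaling and $(*)$ give $E_7^0$.
If it does not but $y^5$ does, they give $E_8^0$.
If neither occurs, then $f\in(x,y^2)^3$, and a substitution $x\mapsto x+\gamma y^2$ removes $xy^4$.
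With respect to the weights $7,3$ we then have
\[ f=x^3+\alpha y^7+\beta xy^5+(\text{weight}\ge23). \]
Here $(b,c,h)\subset(x,y^2)$, so we are in case (b) and $f_{xy}\in J$.
All terms of elements of $J$ have weight $\ge14$, while $f_{xy}$ contains the term $\beta y^4$ of weight $12$.
Thus $\beta=0$.
If also $\alpha=0$, then all terms of $f_y$ have weight $\ge20$.
Substituting $x=s^7$, $y=t^3$, which multiplies colengths by $21$, we would get $21\mu\ge14\cdot20$, contrary to $\mu\le12$.
So $\alpha\ne0$, and rescaling and $(*)$ give $E_{12}$.
\end{proof}

\subsection{Derivations on the canonical covering}\label{subsec:covering}

Until the end of Section~\ref{sec:proof}, $\pi\colon Y\to X$ is as in Theorem~\ref{thm:main}, and $D\in\fg$ is the derivation defining the torsor structure.
Locally we write $\cO_Y=\cO_X[z]/(z^2+f)$ as in \eqref{eq:torsor}, and we let $x,y$ be coordinates on $X$ centered at the point under consideration.

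The forms $df/f$ (for classical $X$) or $df$ (for supersingular $X$) glue to a global $1$-form $\eta$ on $X$.
By the Jacobian criterion, $\Sing(Y)$ is the preimage of the zero set of $\eta$, and it is finite since $Y$ is normal.
Let $\mu_w$ and $\nu_w$ be the invariants of $f$ at $\pi(w)$, for $w\in\Sing(Y)$.
Counting the zeros of $\eta$ gives
\begin{equation}\label{eq:12}
\sum_{w\in\Sing(Y)}\mu_w=c_2(X)=12.
\end{equation}

Let $\partial_z$ be the local derivation on $Y$ that kills $\cO_X$ and sends $z$ to $1$; it is a unit multiple of $D$.
The local derivation $\delta=f_y\partial_x+f_x\partial_y$ on $X$ kills $f$, so it extends to $Y$ by $\delta(z)=0$.
On $X$ it generates the image $\cF\cong\omega_X^{-1}$ of the map $\omega_X^{-1}\to\Omega^1_X\otimes\omega_X^{-1}\cong T_X$ given by $\eta$.

Parts (1), (2), (3) of the next proposition go back to \cite[Corollary 3.7]{EHS12}, \cite[Theorem 6.4]{Sch21}, and \cite[Lemma 7.5]{EHS12} respectively.
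The proofs are close to those in \cite[Section 3]{Mat22}.

\begin{prop}\label{prop:tangent}\leavevmode
\begin{enumerate}
\item $T_Y$ is free of rank $2$. Each $\xi\in\fg\setminus kD$ is locally of the form $u\delta+v\partial_z$ with $u\in\cO_Y^\times$ and $v\in\cO_Y$.
\item A nonzero element of $\fg$ fixes no smooth point. The elements fixing a singular point $w$ form a line $\fl(w)\ne kD$.
\item Let $\xi=u\delta+v\partial_z$ span $\fl(w)$. Then $\xi^2=\lambda\xi$ for some $\lambda\in k$, and
\begin{equation}\label{eq:lambda}
\lambda u=\xi(u)+u^2f_{xy}
\end{equation}
near $w$. We have $\lambda\ne0$ if and only if $w$ is of type $A_1$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) A local derivation $\xi$ is given by its values on $x,y,z$, subject only to $f_x\xi(x)+f_y\xi(y)=0$.
At each point, $f_x,f_y$ either generate the unit ideal or form a regular sequence in $\cO_Y$.
So $\delta,\partial_z$ is a local basis of $T_Y$.
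Restriction of derivations to $\cO_X$ gives an exact sequence
\[ 0\to\cO_YD\to T_Y\to\pi^*\cF\to0. \]
It splits, since $\pi^*\cF\cong\cO_Y$ and $H^1(Y,\cO_Y)=0$.
An element of $\fg\setminus kD$ maps to a generator of $\pi^*\cF$.

(2) By (1), $\fg\to T_Y\otimes k(w)$ is bijective for every closed point $w$.
If $w$ is smooth, the target is the tangent space at $w$.
If $w$ is singular, then $\delta$ fixes $w$, so $u\delta+v\partial_z$ fixes $w$ if and only if $v(w)=0$.

(3) The derivation $\xi^2$ also fixes $w$, so it lies in $\fl(w)=k\xi$.
We have $\xi(x)=uf_y$ and $\xi^2(x)=(\xi(u)+u^2f_{xy})f_y$.
As $f_y\ne0$, this gives \eqref{eq:lambda}.
Since $\xi(u)\in\fm_w$, it follows that $\lambda=(uf_{xy})(w)$, and we apply Lemma~\ref{lem:normal}.
\end{proof}

The main assertion below is due to Schr\"oer \cite[Section 6]{Sch21}.
The functions $x',y'$ in the proof are those used for $E_{12}$ in \cite[Section 3.1]{Mat22}.

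\begin{prop}\label{prop:quotient}
Let $\xi\in\fg$ be nonzero and $2$-closed.
Then $Y^\xi$ is an Enriques surface if and only if $\Fix(\xi)=\emptyset$.
In that case it is classical if $\xi^2\ne0$ and supersingular if $\xi^2=0$.
\end{prop}
\begin{proof}
Rescale $\xi$ so that $\xi^2=\xi$ or $\xi^2=0$.
If $Y^\xi$ is smooth, then $\cO_Y$, being Cohen--Macaulay, has local bases $1,t$ over $\cO_{Y^\xi}$.
The finite set $\Fix(\xi)$ is then locally defined by the single equation $\xi(t)=0$, so it is empty.

Conversely, let $\Fix(\xi)=\emptyset$.
By Lemma~\ref{lem:recognize}, we need only show that $Y^\xi$ is smooth below each $w\in\Sing(Y)$.
Put $B=\cO_{Y,w}$ and $t=z+z(w)\in\fm_w$.
Since $\xi(x),\xi(y)\in(f_x,f_y)B\subset(x,y)B$, the element $\xi(t)$ is a unit.
Let $\theta=\xi(t)^{-1}\xi$.
Then $\theta^2$ is a multiple of $\theta$ that kills $t$, so $\theta^2=0$.
Hence $x'=x+t\theta(x)$ and $y'=y+t\theta(y)$ lie in $B^\xi$.
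By Nakayama's lemma $(x',y')B=(x,y)B$, which has colength $2$.
As $B$ is free of rank $2$ over $B^\xi$, the ideal $(x',y')$ of $B^\xi$ has colength $1$.
Thus $B^\xi$ is regular.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We distinguish two cases, according to the type of the given quotient $X$.
First we examine when $\fg$ can be abelian.

\begin{prop}\label{prop:abelian}
Suppose that $\fg$ is abelian.
Then the units $u$ in Proposition~\ref{prop:tangent}(1) lie in $\cO_X$, the surface $X$ is supersingular, and $Y$ has no point of type $A_1$.
\end{prop}
\begin{proof}
An element $\xi\in\fg\setminus kD$ commutes with $D$, so it preserves $\Ker D=\cO_X$.
Its restriction to $\cO_X$ is $u\delta$.
Hence $u\in k(X)\cap\cO_Y=\cO_X$, and this restriction is a nonzero global section of $\cF\cong\omega_X^{-1}$.
So $X$ is supersingular.

Suppose that $Y$ has a point of type $A_1$.
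By Proposition~\ref{prop:tangent}(3), we can choose $\xi$ with $\xi^2=\xi$.
On an open covering of $Y$, take functions $z_i$ with $D(z_i)=1$.
Replacing $z_i$ by $z_i+\xi(z_i)$, we keep this property and obtain $\xi(z_i)=0$.
Then $z_i+z_j$ is killed by $D$ and $\xi$, hence by all derivations of $k(Y)$.
So it is a square $g_{ij}^2$, and $g_{ij}$ is regular because $Y$ is normal.
The $g_{ij}$ form a cocycle.
As $H^1(Y,\cO_Y)=0$, we can write $g_{ij}=g_i+g_j$.
The functions $z_i+g_i^2$ now glue to a global function that $D$ sends to $1$.
This is impossible, since global functions are constant.
\end{proof}

\subsection{Case of classical $X$}

\begin{prop}\label{prop:classical}
If $X$ is classical, then $\sum_w\nu_w\le1$.
Consequently $\Sing(Y)$ is $12A_1$, $8A_1+D_4^0$, $6A_1+D_6^0$, or $5A_1+E_7^0$.
\end{prop}
\begin{proof}
Let $F$ be the absolute Frobenius of $X$.
Squaring gives an exact sequence of coherent $\cO_X$-modules
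\[ 0\to\pi_*\cO_Y\xrightarrow{\,s\mapsto s^2\,}F_*\cO_X\to\cQ\to0. \]
The map $g\mapsto dg\wedge\eta$ embeds $\cQ$ in $F_*\omega_X$.
Indeed, its kernel on $k(X)$ is a proper subfield containing $k(X)^2(f)=k(Y)^2$.
Since $[k(X):k(Y)^2]=2$, the kernel equals $k(Y)^2$, and $k(Y)^2\cap\cO_X=\cO_Y^2$ because $Y$ is normal.

Let $S=\pi(\Sing(Y))$.
As $S$ is finite,
\[ H^0(X\setminus S,\cQ)\subset H^0(X\setminus S,\omega_X)=H^0(X,\omega_X)=0. \]
This vanishing and that of $H^1(X,F_*\cO_X)=H^1(X,\cO_X)$ give injections
\begin{equation}\label{eq:inject}
\bigoplus_{P\in S}H^1_P(\cQ)\hookrightarrow H^1(X,\cQ)\hookrightarrow H^2(Y,\cO_Y)\cong k.
\end{equation}

Let $P=\pi(w)$ and $R=\cO_{X,P}$.
The module $F_*R$ has basis $1,x,y,xy$.
The image of $\cO_{Y,w}$ is spanned by $1$ and $f$, and $f$ has coordinates $(a,b,c,h)$ as in \eqref{eq:expand}.
So we have an exact sequence
\[ 0\to R\xrightarrow{(b,c,h)}R^{\oplus3}\to\cQ_P\to0. \]
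Since $H^1_P(R)=0$, it identifies $H^1_P(\cQ)$ with $\Hom_R(R/(b,c,h),H^2_P(R))$.
This is the Matlis dual of $R/(b,c,h)$, so it has dimension $\nu_w$.
Now \eqref{eq:inject} gives $\sum\nu_w\le1$.

By Lemma~\ref{lem:normal}, all singular points are of type $A_1$, except at most one of type $D_4^0$, $D_6^0$, or $E_7^0$.
The number of points of type $A_1$ follows from \eqref{eq:12}.
\end{proof}

A related comparison of local contributions with $H^2(Y,\cO_Y)$ is used in \cite[Section 4.2]{Mat22} for another purpose, namely to construct $\alpha_2$-coverings of K3 surfaces with points of type $D_{4n}^0$ and $E_8^0$.
The local lengths appearing there agree with $\nu$.

\subsection{Case of supersingular $X$}

As in \cite[Theorem 9.1]{Mat23} and \cite[Section 4]{Mat22}, the constraint on the singularities comes from a vector field on $X$.

\begin{prop}\label{prop:supersingular}
Suppose that $X$ is supersingular and that $\Sing(Y)$ is not $12A_1$.
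Then $\fg$ is abelian, all its elements have square zero, and $\Sing(Y)$ is $3D_4^0$, $D_4^0+D_8^0$, $D_4^0+E_8^0$, $D_{12}^0$, or $E_{12}$.
\end{prop}
\begin{proof}
By \eqref{eq:12}, some singular point $w_0$ is not of type $A_1$.
By Proposition~\ref{prop:tangent}, $D$ and a generator of $\fl(w_0)$ form a basis of $\fg$, and both have square zero.
Lemma~\ref{lem:Lie}(2) gives the assertions on $\fg$.

Now apply \eqref{eq:lambda} at an arbitrary singular point $w$.
We have $\lambda=0$, and $u\in\cO_X^\times$ by Proposition~\ref{prop:abelian}.
Thus $\xi(u)=u\delta(u)$, and
\[ f_{xy}=u^{-1}\delta(u)\in(f_x,f_y). \]
By \eqref{eq:4nu}, this means that $\mu_w=4\nu_w$.
The list follows from Lemma~\ref{lem:normal}(b) and \eqref{eq:12}.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:classical} and \ref{prop:supersingular}, there are two possibilities.

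The first is that $\Sing(Y)$ is as in (\ref{main:DE}) or (\ref{main:EDP}), $\fg$ is abelian, and $\fl=\fg$.

The second is that $\Sing(Y)$ is as in (\ref{main:A}) or (\ref{main:AD}).
Then $Y$ has a point of type $A_1$, so $\fg$ is not abelian by Proposition~\ref{prop:abelian}.
By Lemma~\ref{lem:Lie}(1), every element of $\fg$ is $2$-closed, and $\fl$ is the line $[\fg,\fg]$.
A nonzero element of $\fl$ has a fixed point if and only if $\fl=\fl(w)$ for some $w$.
By Proposition~\ref{prop:tangent}(3), this happens if and only if some singular point is not of type $A_1$, that is, in case (\ref{main:AD}) but not in case (\ref{main:A}).

Either way, all lines of $\fg$ are $2$-closed, and the fixed-point-free ones are those different from the finitely many $\fl(w)$.
By Proposition~\ref{prop:quotient}, these are exactly the lines that give Enriques quotients, and such a quotient is supersingular if the line is contained in $\fl$ and classical otherwise.
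\end{proof}

\section{Examples}\label{sec:examples}

We now prove Theorem~\ref{thm:exist}.
The earlier examples with RDPs \cite{KK18,Kon21,Sch21,Mat22} come from elliptic surfaces.
We use instead the Bombieri--Mumford--Reid construction by three quadrics (\cite[Section 3]{BM76}; see also \cite{Lie15}).
For $\varepsilon=0$, our quadrics and derivations are modeled on Matsumoto's example of $E_{12}$ \cite[Section 5.2]{Mat22}.
Thanks to Theorem~\ref{thm:main}, counting the singular points almost determines the configuration.

\subsection{Intersections of three quadrics}

Let $x=(x_1,x_2,x_3)$, $y=(y_1,y_2,y_3)$ be coordinates on $\bP^5$.
For $\varepsilon\in\{0,1\}$ and a $3\times3$ matrix $M$, let $Y\subset\bP^5$ be defined by
\[ Q_i=x_jy_l+x_ly_j+\varepsilon x_jx_l+(x_i+(My)_i)^2,\qquad\{i,j,l\}=\{1,2,3\}. \]
Let $\Sigma\cong\bP^1\times\bP^2$ be the Segre variety of points $(x,y)=(su,tu)$, where $(s:t)\in\bP^1$ and $u\in\bP^2$.
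Then $Y\cap\Sigma$ is given by
\begin{equation}\label{eq:segre}
\varepsilon s^2u_ju_l=(su_i+t(Mu)_i)^2\qquad(i=1,2,3).
\end{equation}
Put $\phi(u)=\varepsilon u_1u_2u_3+\sum u_i^3$ and $\psi(u)=\sum u_i(Mu)_i^2$.

\begin{lem}\label{lem:quadrics}
Suppose that \eqref{eq:segre} has finitely many solutions, and that $\phi(u)\ne0$ or $\psi(u)\ne0$ at each of them.
Then $Y$ is normal, $\Sing(Y)=Y\cap\Sigma$, and $Y$ is the canonical covering of an Enriques surface, which is classical if $\varepsilon=1$ and supersingular if $\varepsilon=0$.
\end{lem}
\begin{proof}
For $0\ne v\in k^3$, the form $\sum v_i\,dQ_i$ vanishes at $(x,y)$ if and only if the cross products $v\times x$ and $v\times(y+\varepsilon x)$ vanish, that is, $x,y\in kv$.
So the $dQ_i$ are independent outside $\Sigma$, and their only relation at $(su,tu)$ is $\sum u_i\,dQ_i=0$.
Hence $Y$ is a complete intersection surface with finite singular locus $Y\cap\Sigma$.
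In particular it is normal and connected, with $\omega_Y\cong\cO_Y$ and $\chi(\cO_Y)=2$.

For $e\in k$, define $\xi$ by $\xi(x_i)=y_i$ and $\xi(y_i)=ex_i+\varepsilon y_i$.
It kills each $Q_i$, and $\xi^2+\varepsilon\xi$ is $e$ times the Euler derivation, so $\xi^2=\varepsilon\xi$ on $\bP^5$.
Its fixed points are the $(u,tu)$ with $t^2+\varepsilon t=e$.
Choose $e$ so that $Y$ is contained in $U=\bP^5\setminus\Fix(\xi)$.
By Lemma~\ref{lem:recognize}, it remains to show that $Y^\xi$ is smooth below each $w=(su,tu)\in Y\cap\Sigma$.

Near the image of $w$, the surface $Y^\xi$ is defined in the smooth variety $U^\xi$ by the functions $q_i=Q_i/m^2$, where $m$ is a linear form with $m(w)\ne0$.
A relation among the $dq_i$ at this point pulls back to a relation on $U$, so it suffices to show that $\sum u_iq_i$ has nonzero differential there.
The line $\bP^1\times\{u\}$ is stable under $\xi$, and its quotient has coordinates $(s^2:t^2)$.
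On this line $\sum u_iQ_i=\phi(u)s^2+\psi(u)t^2$, which is a nonzero linear form in $s^2,t^2$.
So $\sum u_iq_i$ has a simple zero on the quotient line, as required.
\end{proof}

In what follows, $\beta$ is a fixed element of $k\setminus\mathbb{F}_4$, and $e_1,e_2,e_3$ is the standard basis of $k^3$.

\subsection{Coverings of classical Enriques surfaces}

Let $\varepsilon=1$.
By Proposition~\ref{prop:classical}, we need only find matrices satisfying Lemma~\ref{lem:quadrics} for which \eqref{eq:segre} has $12$, $9$, $7$, and $6$ solutions.

\begin{example}[$12A_1$, $8A_1+D_4^0$]
Let $M=\diag(a_1,a_2,a_3)$ be $\diag(1,\beta,\beta^2)$ (resp.\ $\diag(1,\beta,0)$), and put $G(t)=\prod(1+a_it)$.
The polynomial $G+1$ is separable of degree $3$ (resp.\ $2$).

A solution with $u_1u_2u_3=0$ has $u=e_i$ and $s=a_it$ for some $i$.
This gives $3$ points, at which $\phi=1$.
If $u_1u_2u_3\ne0$, then $s\ne0$, and for $s=1$ the equations become $(1+a_it)^2u_i^3=u_1u_2u_3$.
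Their product gives $G(t)=1$.
For each such $t$, rescaling the $u_i$ turns the system into $u_i^3=u_1u_2u_3$, which has the $3$ solutions $(1,\zeta,\zeta^2)$ with $\zeta^3=1$.
At these points, in the original coordinates, $\psi=u_1u_2u_3\,(G'(t)/G(t))^2\ne0$.
The total is $12$ (resp.\ $9$).
\end{example}

\begin{example}[$6A_1+D_6^0$, $5A_1+E_7^0$]
Let $Mu=(0,u_1,\beta u_2)$ or $Mu=(0,u_2,\beta u_1)$.
The only solution with $s=0$ is $u=e_3$, where $\phi=1$.
For $s=1$, the equations force $u_2\ne0$ and $u_1^2=u_2u_3$, so we may write $u=(r,1,r^2)$.

For the first matrix, the remaining equations are $r^3+1=t^2r^2$ and $r(r^3+1)=t^2\beta^2$.
There is one solution for each $r$ with $r^3\in\{1,\beta^2\}$, and $\psi=(1+\beta^2)r^2\ne0$.
The total is $7$.

For the second, they are $r^3+1=t^2$ and $r(r^3+1)=t^2\beta^2r^2$.
There is one solution for each $r$ with $r^3=1$ or $r\in\{0,\beta^{-2}\}$, and $\psi=1+\beta^2r^4\ne0$.
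The total is $6$.
\end{example}

\subsection{Coverings of supersingular Enriques surfaces}

Let $\varepsilon=0$.
The solutions of \eqref{eq:segre} now correspond to the eigenvectors of $M$, up to scalars.

\begin{example}[$3D_4^0$, $D_4^0+D_8^0$, $D_4^0+E_8^0$, $D_{12}^0$, $E_{12}$]
Take $M$ from the following list.
\begin{center}\small
\begin{tabular}{llll}
\toprule
$Mu$ & eigenvectors & $C$ & $\Sing(Y)$\\
\midrule
$(u_1,\ \beta u_2,\ 0)$ & $e_1,\ e_2,\ e_3$ & $y_1^3+\beta^2y_2^3$ & $3D_4^0$\\
$(u_1,\ \beta u_1,\ \beta u_1+u_2)$ & $e_1+\beta e_2,\ e_3$ & $y_1^2(y_1+\beta^2y_2)$ & $D_4^0+D_8^0$\\
$(u_1,\ 0,\ u_2)$ & $e_1,\ e_3$ & $y_1^3$ & $D_4^0+E_8^0$\\
$(0,\ u_1,\ u_2)$ & $e_3$ & $y_1^2y_2$ & $D_{12}^0$\\
$(u_1+u_2,\ u_1+u_2,\ u_2)$ & $e_3$ & $(y_1+y_2)^3$ & $E_{12}$\\
\bottomrule
\end{tabular}
\end{center}
We have $\phi\ne0$ at each eigenvector, so Lemma~\ref{lem:quadrics} applies.

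To justify the last column, consider the singular point $(x,y)=(0,e_3)$ in the chart $y_3=1$.
The threefold $Q_1=Q_2=0$ is smooth there, with coordinates $y_1$, $y_2$, and $z=x_3+(My)_3$, and on it $x_1,x_2$ vanish to order $\ge2$.
Since $\sum y_iQ_i=\sum y_i(x_i+(My)_i)^2$, the equation of $Y$ in this threefold is
\[ z^2+C(y_1,y_2)+(\text{order}\ge5)=0,\qquad C=y_1(My)_1^2+y_2(My)_2^2. \]
For an equation with quadratic part $z^2$, the cubic part modulo $z$ is an invariant of the singularity, up to linear substitutions and scalars.
By Table~\ref{table}, it has three distinct factors for $D_4^0$, two for $D_8^0$ and $D_{12}^0$, and one for $E_8^0$ and $E_{12}$.
Together with the number of singular points, this singles out the stated configuration among those of Theorem~\ref{thm:main}.
\end{example}

This completes the proof of Theorem~\ref{thm:exist}.

\end{document}
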